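# Continuum many explicit nilpotent limit varieties of additively idempotent semirings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A limit variety is a minimal nonfinitely based variety. We exhibit a finitely based variety of 4-nilpotent additively idempotent semirings whose limit subvarieties are in bijection with the minimal binary subshifts. This gives continuum many locally finite limit varieties, each with an explicit generator and an explicit basis. We also construct, for every $n\ge 0$, a family of $2^n$ limit varieties generated by 4-nilpotent flat semirings of order $16n+20$. All these varieties lie in the variety generated by one five-element semiring. Among flat semirings, the nilpotency index 4 is optimal for both families.

## 1. Introduction

An *ai-semiring* is an algebra $(S,+,\cdot)$ in which $+$ is a semilattice operation and $\cdot$ is associative and distributes over $+$ on both sides. It is *flat* if it has a multiplicative zero $0$ and $a+b=0$ whenever $a\ne b$. A flat semiring is *$k$-nilpotent* if all products of $k$ elements are $0$. A *limit variety* is a nonfinitely based variety whose proper subvarieties are all finitely based. A variety is *combinatorial* if its members have only trivial multiplicative subgroups. We write $\mathsf V(A)$ for the variety generated by $A$.

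### Previous results

Ren, Jackson, Zhao and Lei [11] determined the limit varieties generated by flat extensions of finite groups, which form a countably infinite family. They gave one explicit combinatorial limit variety, $\mathsf V(S_c(abc))$. Using Kozhevnikov's group varieties, they also proved that continuum many limit varieties exist. The members of this last family are not locally finite and are not explicitly described.

Further individual examples have since been found.

- Gao and Ren [4] proved that the variety generated by all 3-nilpotent flat semirings has exactly one limit subvariety, and that its finitely generated subvarieties are finitely based.
- Lyu, Ren and Yue [9] and Shao, Ren and Gao [13] found six-element generators of limit varieties. Ma and Yue [10] found a five-element generator, and Wang and Wang [15] showed that exactly two limit varieties have five-element generators.
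- Wang and Yue [16] and Zhou and Gao [18] constructed limit varieties from infinite generators.

The varieties of the three-element semiring $S_7$ and of the max-plus algebra each have exactly one limit subvariety [3, 14]. The variety of $S_7^0$ has exactly two [17].

To our knowledge, only finitely many combinatorial limit varieties of ai-semirings were previously known. Likewise, only countably many were known that are locally finite or explicitly described.

### New results

Let $L,R$ be two symbols. A *subshift* is a nonempty closed shift-invariant set $X\subseteq\{L,R\}^{\mathbb Z}$. It is determined by the set $F(X)$ of finite factors of its members, including the empty word. Every subshift contains a minimal one. If $X$ is minimal, each word of $F(X)$ occurs with bounded gaps in each member of $X$.

For a sequence $\xi$ over $\{L,R\}$, define words
$$
\tau_i=\begin{cases}x_i\,x_{i-1}\,y_i&\text{if }\xi_i=L,\\ y_i\,x_{i-1}\,x_i&\text{if }\xi_i=R.\end{cases}\tag{1}
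$$
For $\xi\in\{L,R\}^{\mathbb Z}$, Section 4 defines a 4-nilpotent flat semiring $S_\xi$ generated by the $x_i$ and $y_i$. In it, all the $\tau_i$ have the same nonzero value, and all other products of three generators are $0$.

**Theorem A.** *There is a finitely based variety $\mathbf P$ of 4-nilpotent ai-semirings with the following properties.*

1. *For a minimal subshift $X$, the variety $\mathbf V_X=\mathsf V(S_\xi)$ does not depend on $\xi\in X$. It is a locally finite limit variety and is not finitely generated.*
2. *The map $X\mapsto\mathbf V_X$ is a bijection from the minimal subshifts onto the limit subvarieties of $\mathbf P$.*

Proposition 5.4 gives a basis for $\mathbf V_X$. For a concrete continuum of examples, take an irrational $\alpha\in(0,1)$ and put $\xi_i=L$ exactly when $\lfloor(i+1)\alpha\rfloor>\lfloor i\alpha\rfloor$. This Sturmian sequence generates a minimal subshift in which $L$ has frequency $\alpha$ [8, Chapter 2]. Thus distinct irrationals give distinct limit varieties.

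**Theorem B.** *For every word $u\in\{L,R\}^*$ there is an explicit 4-nilpotent flat semiring $A_u$ of order $16|u|+20$ that generates a limit variety. Distinct words give distinct varieties.*

Let $M$ consist of the $2\times2$ matrices $0,I,E_{11},E_{22},E_{12}$, with matrix multiplication and with entrywise minimum as addition. It is a subsemiring of the six-element Brandt semiring $B_2^1$.

**Theorem C.** *All the varieties $\mathbf V_X$ and $\mathsf V(A_u)$ lie in $\mathsf V(M)$. Hence $\mathsf V(M)$ and $\mathsf V(B_2^1)$ have $2^{\aleph_0}$ limit subvarieties, of which infinitely many are finitely generated.*

These varieties are all combinatorial, and both cardinalities are the largest possible. By [4], 3-nilpotent flat semirings yield only one limit variety and no finitely generated one. So the index 4 cannot be lowered for flat semirings.

We draw on several earlier ideas. The link between flat algebras and Horn conditions is developed by Jackson [6], and our construction is a noncommutative relative of the hypergraph semirings of [7]. Paths are compared with long cycles in [4, 16], and the odd-cycle obstruction is classical for quasivarieties of graphs [1]. Uniformly recurrent words were used in finite basis problems by Sapir [12]. Our finite basis criterion rests on Ding's well-quasi-ordering argument [2].

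## 2. Rooted semirings

A semigroup with zero becomes a flat semiring exactly when it is *0-cancellative*: each of $ab=ac\neq0$ and $ba=ca\ne0$ implies $b=c$ [7, Lemma 2.2]. Collapsing a multiplicative ideal of a flat semiring to $0$ gives a flat quotient.

Let $\mathbf N$ be the variety generated by all 4-nilpotent flat semirings. We use the following known fact ([7, Lemma 2.1] and [4, Section 1]).

> The variety $\mathbf N$ is finitely based, and its subdirectly irreducible members are flat and 4-nilpotent.

Clearly $\mathbf N$ is locally finite. In identities, $0$ abbreviates the fourth power of a variable.

Call a 4-nilpotent flat semiring $B$ *rooted* if it has an element $\omega\ne0$ with $\omega\in B^1bB^1$ for every $b\ne0$. By nilpotency, $\omega B=B\omega=\{0\}$, and $\omega$ is unique.

Every subdirectly irreducible member of $\mathbf N$ is rooted. Indeed, every nonzero element divides a nonzero annihilator, and two distinct nonzero annihilators would give two nontrivial congruences with trivial intersection. Thus each subvariety of $\mathbf N$ is generated by its finite rooted members.

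Let $B$ be rooted and put $B^\circ=B\setminus\{0,\omega\}$. If $ab=\omega$, we call $a$ *initial*, $b$ *final*, and $a,b$ *partners* of each other.

A *triple* is a tuple $t=(t^L,t^M,t^R)$ with product $\omega$. Its coordinates are its *left*, *middle* and *right entries*. Left and right entries are *outer*. An *entry*, without qualification, is an entry of some triple. We write
$$t\xrightarrow{\ \varepsilon\ }t'\quad\text{if } (t')^M=t^\varepsilon\qquad(\varepsilon\in\{L,R\}),$$
and then call $t'$ a *successor* of $t$.

The following facts are immediate from nilpotency and cancellation.

- Every nonzero product of three elements is $\omega$, and no entry is a product of two elements.
- If $ab\in B^\circ$, then $abc=\omega$ or $cab=\omega$ for some $c$.
- Each element of $B^\circ$ has a partner or is a middle entry.
- Two coordinates of a triple determine the third.

**Lemma 2.1.** *Let $B$ be finite and rooted, with generating set $V\subseteq B\setminus\{0\}$. Regard $V$ also as a set of variables. Let $W$ be the finite set of words over $V$ with value $\omega$, and let $s$ be their sum. For an ai-semiring $A$, we have $B\in\mathsf V(A)$ if and only if $A$ fails $s\approx s+w$ for every $w\in V^+\setminus W$.*

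*In particular, $B\in\mathsf V(A)$ if $A$ is rooted and some map $V\to A$ gives the value $\omega$ to exactly the words in $W$.*

*Proof.* Each of these identities fails in $B$, which proves necessity.

Conversely, suppose that $p\approx q$ holds in $A$ and fails in $B$. We may assume that some evaluation in $B$ gives $p$ a value $b\ne0$ and gives $q$ a different value. Every element of $B$ is the value of a word over $V$. Substitute such words for the variables. Then multiply both sides on the left and right by possibly empty words that carry $b$ to $\omega$.

We obtain an identity $p'\approx q'$ of $A$ in which $p'$ has value $\omega$ in $B$ and, by cancellation, $q'$ does not. After expansion, all words of $p'$ lie in $W$, while some word $w$ of $q'$ does not. Now $A$ satisfies $s\approx s+p'\approx s+q'$, and hence $s\approx s+w$. ∎

For rooted $A$ and $B$, a *morphism* from $B$ to $A$ will mean a map $B^\circ\to A^\circ$ that takes every factorization of $\omega$ into two or three factors to a factorization of $\omega$. Morphisms preserve triples and labelled arrows.

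**Corollary 2.2.** *Let $A$ be rooted, and let $B\in\mathsf V(A)$ be finite and rooted, with at least one triple. If a word $w$ over $B^\circ$ does not have value $\omega$, then some morphism $\varphi$ from $B$ to $A$ has $\varphi(w)\ne\omega$. In particular, morphisms exist and separate the elements of $B^\circ$.*

*Proof.* Apply Lemma 2.1 with $V=B^\circ$. An evaluation falsifying $s\approx s+w$ gives all words of $W$ the same nonzero value, and gives $w$ another value. The common value is $\omega$, because $W$ contains a word of length three. So the evaluation is a morphism.

To separate $b\ne b'$, take a word of $W$ containing $b$, and let $w$ be obtained by replacing one occurrence of $b$ by $b'$. ∎

## 3. A finite basis criterion

For a rooted semiring $B$, let $\Gamma(B)$ be the graph on $B^\circ$ in which distinct vertices are adjacent if both lie in $\{a,b,ab\}$ for some $a,b$ with $ab\ne0$. Paths have no repeated vertices but need not be induced.

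For a set $Q$ of triples, let $[Q]$ consist of their entries and the partners of those entries. The facts in Section 2 give:

$$\text{every edge of }\Gamma(B)\text{ joins two partners or lies in }[\{t\}]\text{ for some triple }t.\tag{2}$$

The *Gaifman graph* of a relational structure joins distinct elements that occur together in a tuple of some relation. An *embedding* is an injection that preserves and reflects all relations. The next lemma is the relational form of a theorem of Ding [2].

**Lemma 3.1.** *Fix a finite relational signature and an integer $\ell$. The finite structures whose Gaifman graphs have no path with more than $\ell$ vertices are well-quasi-ordered by embeddability.*

*Proof.* Let $\mathcal D_0$ consist of the empty graph. Let $\mathcal D_{d+1}$ consist of the finite graphs in which each component has a vertex whose removal leaves a member of $\mathcal D_d$.

Suppose that a connected graph has a vertex $v$ such that all paths starting at $v$ have at most $\ell$ vertices. After deleting $v$, each component contains a neighbour of $v$ from which all paths have at most $\ell-1$ vertices. By induction the graph lies in $\mathcal D_\ell$.

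It therefore suffices to treat structures with Gaifman graph in $\mathcal D_d$. We use induction on $d$, for all finite signatures at once. The case $d=0$ is trivial.

In a structure with connected Gaifman graph in $\mathcal D_{d+1}$, delete a vertex $v$ as in the definition. On the remaining elements, record all relations obtained from the original ones by fixing a proper subset of the coordinates to be $v$. Also record which relations hold on $(v,\dots,v)$; there are finitely many possibilities for this last record. The new structure has Gaifman graph in $\mathcal D_d$. An embedding between two new structures with the same last record extends to an embedding of the original structures.

So the connected structures are well-quasi-ordered. By Higman's lemma [5], so are their finite disjoint unions. ∎

**Proposition 3.2.** *Let $\mathbf U$ be a subvariety of $\mathbf N$ and let $\ell\ge1$. Suppose that for every finite rooted $B\in\mathbf U$, all paths in $\Gamma(B)$ have at most $\ell$ vertices. Then $\mathbf U$ is finitely based.*

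*Proof.* Let $\mathcal M$ be the set of isomorphism types of finite members of $\mathbf N\setminus\mathbf U$ whose proper subalgebras and proper quotients all lie in $\mathbf U$. These algebras are subdirectly irreducible, hence rooted, and none embeds in another. We show that $\mathcal M$ is finite.

Suppose that $B\in\mathcal M$ and that $\Gamma(B)$ has a path with $\ell$ edges. For each edge choose $a,b$ witnessing it. If $ab\ne\omega$, also choose $c$ with $abc=\omega$ or $cab=\omega$. Let $C$ be the subsemiring generated by these at most $3\ell$ elements. Collapse the ideal of elements that do not divide $\omega$ in $C$. The quotient is rooted and its graph contains the given path. Hence $C\notin\mathbf U$, so $C=B$. By local finiteness there are only finitely many such $B$.

Encode each remaining $B\in\mathcal M$ by the relations
$$ab=c,\qquad ab=\omega,\qquad ab\ne0$$
on $B^\circ$. The Gaifman graph is $\Gamma(B)$. An embedding of two such structures extends, by fixing $0$ and $\omega$, to an embedding of semirings. So these structures form an antichain, which is finite by Lemma 3.1.

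For each $B\in\mathcal M$, choose an identity of $\mathbf U$ that fails in $B$. Together with a finite basis of $\mathbf N$, these identities define $\mathbf U$. Otherwise they would have a finite model outside $\mathbf U$, and a smallest such model would belong to $\mathcal M$. ∎

## 4. The semirings

A *scheme* $\Sigma$ consists of a set of letters, a nonempty set of three-letter words called *triples*, and a set of two-element sets of letters called *pairs*. A letter is *left*, *middle* or *right* if it occurs in that position in some triple, and *outer* if it is left or right. We require the following.

- Each triple has three distinct letters, and each letter occurs in a triple.
- No letter is both left and right.
- Distinct triples share at most one letter.
- The pairs are disjoint and contain no outer letters.

The *relators* of $\Sigma$ are its triples and the words $ab$, $ba$ for its pairs $\{a,b\}$.

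Let $S(\Sigma)$ consist of $0$, $\omega$, the letters, and a new element $x^*$ for each outer letter $x$. For each triple $xyz$ and each pair $\{a,b\}$, put
$$x\cdot y=z^*,\qquad y\cdot z=x^*,\qquad x\cdot x^*=z^*\cdot z=\omega,\qquad a\cdot b=b\cdot a=\omega .$$
All other products are $0$, and addition is flat.

**Lemma 4.1.** *$S(\Sigma)$ is a rooted semiring generated by the letters, and the words with value $\omega$ are exactly the relators. It satisfies*
$$xy+yz\approx xy+yz+yx.\tag{3}$$
*The elements that are both initial and final are exactly the paired letters. If there are no pairs, $S(\Sigma)$ satisfies $xy+yz\approx0$.*

*Proof.* The conditions on a scheme make the multiplication well defined. Each of $(ab)c$ and $a(bc)$ equals $\omega$ if $abc$ is a triple of $\Sigma$, and equals $0$ otherwise. So multiplication is associative and 4-nilpotent. It is 0-cancellative because each element has at most one partner and two letters lie in at most one triple. The first sentence follows.

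The initial elements are the left letters, the $z^*$ with $z$ right, and the paired letters. The final elements are described dually. So only paired letters are both.

Suppose $ab=bc\ne0$. If this value is some $z^*$, then $abz$ and $bcz$, or else $zab$ and $zbc$, are triples. They share two letters and so coincide. This gives $a=b$, which is impossible. Hence the value is $\omega$, the letter $b$ is paired, and $a=c$. Both claims about identities follow. ∎

In a flat semiring satisfying (3), $ab=bc\neq0$ implies $ba=bc$, and so $a=c$. Thus **in a rooted semiring satisfying (3), each element has at most one partner.**

Call a subscheme $\Sigma'$ of $\Sigma$ *closed* if it contains every triple and every pair of $\Sigma$ that has at least two letters in $\Sigma'$. In that case $S(\Sigma')$ is a subsemiring of $S(\Sigma)$.

We use the following schemes. The first three have no pairs, and their triples are given by (1).

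- For $\xi\in\{L,R\}^{\mathbb Z}$, the scheme $\Pi_\xi$ has the triples $\tau_i$, $i\in\mathbb Z$. We put $S_\xi=S(\Pi_\xi)$.
- For $u\in\{L,R\}^n$, $n\geq 0$, the scheme $\Pi_u$ has the triples $\tau_1,\dots,\tau_{n+1}$ formed from the sequence $uL$.
- For $v\in\{L,R\}^m$, $m\ge4$, the scheme $\Omega_v$ has the triples $\tau_1,\dots,\tau_m$ formed from $v$, with indices modulo $m$.

In each case the only arrows go from $\tau_i$ to $\tau_{i+1}$, labelled by the $i$th term of the sequence. A run of consecutive triples of $\Pi_\xi$ or $\Pi_{u'}$ whose arrows spell $u$ is a closed subscheme isomorphic to $\Pi_u$.

Finally, let $u\in\{L,R\}^n$, and let $G$ be a finite simple graph without isolated vertices. For each ordered pair $(\mu,\nu)$ of adjacent vertices, take a copy $\Pi^{\mu\nu}$ of $\Pi_u$, with letters $x_i^{\mu\nu},y_i^{\mu\nu}$ and triples $\tau_i^{\mu\nu}$. Identify $x_{n+1}^{\mu\nu}$ with the vertex $\mu$, and add the pairs $\{x_0^{\mu\nu},x_0^{\nu\mu}\}$. The result is a scheme $\Sigma_u(G)$.

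Let $G_0$ be the path $1-2-3$, and put
$$A_u=S(\Sigma_u(G_0)).$$
This scheme has $4(2n+3)-1=8n+11$ letters, all but four of them outer. Hence $|A_u|=(8n+11)+(8n+7)+2=16n+20$.

## 5. Proof of Theorem A

Let $\mathbf P$ be the subvariety of $\mathbf N$ defined by
$$xy+yz\approx0,\tag{P1}$$
$$xy+axb+cyd\approx0,\tag{P2}$$
$$xyz+axb+czd\approx0,\tag{P3}$$
and
$$\begin{aligned}xyz+xab&\approx xyz+xab+xyb,\\ xyz+ayb&\approx xyz+ayb+xyb,\\ xyz+abz&\approx xyz+abz+ayz.\end{aligned}\tag{P4}$$

In a rooted semiring, (P2) says that no two middle entries are partners. Identity (P3) says that at most one outer entry of each triple is a middle entry. By cancellation, (P4) says that two triples agreeing in one coordinate are equal. With Lemma 4.1, this shows that every $S_\xi$ lies in $\mathbf P$.

**Lemma 5.1.** *Let $B\in\mathbf P$ be finite and rooted.*

1. *No element is both initial and final, and each element has at most one partner.*
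2. *The entries of each triple are distinct, and no two entries are partners.*
3. *Each triple has at most one outgoing and at most one incoming arrow. Any equality between entries of distinct triples is the equality defining an arrow between them.*

*Proof.* Part 1 follows from (P1) and cancellation. In particular, no element is both a left and a right entry.

Since (P1) also gives $x^2\approx0$, the entries of a triple are distinct. The partner of an outer entry is a product of two elements, so it is not an entry. Together with (P2), this proves part 2.

By (P4) and part 1, an entry shared by distinct triples is middle in one and outer in the other. This gives the last assertion of part 3 and the uniqueness of incoming arrows. Outgoing arrows are unique by (P3) and (P4). ∎

Thus the arrows divide the triples of $B$ into disjoint directed paths and cycles. We call these the *chains* of $B$. The sets $[Q]$, for distinct chains $Q$, are disjoint and closed under taking partners.

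**Lemma 5.2.** *Let $B\in\mathbf P$ be finite and rooted. Suppose that $t_1\to\dots\to t_{n+2}$ are distinct triples and that the first $n$ arrows spell $u$. Then $S(\Pi_u)\in\mathsf V(B)$.*

*Proof.* Map the letters of $\tau_i$ to the corresponding entries of $t_i$, for $1\le i\le n+1$. The given arrows are the only arrows among $t_1,\dots,t_{n+1}$. So this map is well defined and injective, by Lemma 5.1.

No word of length one or two receives the value $\omega$, since entries lie in $B^\circ$ and are not partners. Suppose that all entries of a triple $t$ lie in the image. By (P3), some outer entry of $t$ is not a middle entry. It is then an outer entry of some $t_i$ with $i\le n+1$, and so $t=t_i$.

Thus exactly the relators receive the value $\omega$, and Lemma 2.1 applies. ∎

For a subvariety $\mathbf U$ of $\mathbf P$, put
$$F(\mathbf U)=\{u\in\{L,R\}^*:S(\Pi_u)\in\mathbf U\}.$$
This language is closed under taking factors.

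**Corollary 5.3.** *If $F(\mathbf U)$ is finite, then $\mathbf U$ is finitely based.*

*Proof.* Suppose that $F(\mathbf U)$ has no word of length $n$. By Lemma 5.2, each chain of a finite rooted $B\in\mathbf U$ has at most $n+1$ triples. By (2), each component of $\Gamma(B)$ lies in $[Q]$ for one chain $Q$, or consists of two partners. So it has at most $6(n+1)$ vertices. Apply Proposition 3.2. ∎

For a nonempty word $u=u_1\cdots u_n$, let $q_u$ be the sum of the triples of $\Pi_u$ with the letter $x_0$ deleted from $\tau_1$. For example,
$$q_{LR}=x_1y_1+y_2x_1x_2+x_3x_2y_3 .$$
A rooted semiring fails $q_u\approx0$ exactly when it has triples
$$t_2\xrightarrow{u_2}\cdots\xrightarrow{u_n}t_{n+1}$$
such that $t_2^M$ is initial if $u_1=L$, and final if $u_1=R$.

For a nonempty word $v$ of length $m$, let $c_v=\tau_1+\dots+\tau_m$, formed from $v$ with indices modulo $m$. A rooted semiring fails $c_v\approx0$ exactly when it has a closed walk of arrows spelling $v$.

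**Proposition 5.4.** *Let $X$ be a minimal subshift and let $\xi\in X$. Then $\mathsf V(S_\xi)$ is defined within $\mathbf P$ by*
$$q_u\approx0\quad(u\notin F(X)),\qquad c_v\approx0\quad(v\in\{L,R\}^+).\tag{4}$$

*Proof.* The semiring $S_\xi$ has no closed walk of arrows. Its letter $x_j$ is initial exactly when $\xi_j=L$, and final exactly when $\xi_j=R$. So $S_\xi$ fails $q_u\approx0$ exactly when $u\in F(X)$. Hence it satisfies (4).

Conversely, let $B\in\mathbf P$ be finite and rooted, and suppose that it satisfies (4). All its chains are paths. Consider a chain $t_1\to\dots\to t_m$ whose arrows spell $u'$. Put $u=Lu'$ if $t_1^M$ is initial, $u=Ru'$ if it is final, and $u=u'$ otherwise. Either $u$ is empty or $B$ fails $q_u\approx0$. So $u\in F(X)$, and $u$ occurs infinitely often in $\xi$.

We can therefore assign to this chain a run $\tau_{j+1},\dots,\tau_{j+m}$ of $\Pi_\xi$ whose arrows spell $u'$, with $\xi_j=L$ in the first case and $\xi_j=R$ in the second. Choose the runs for different chains so that at least two unused triples lie between any two of them.

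Define $\theta:B\setminus\{0\}\to S_\xi$ as follows.

- Put $\theta(\omega)=\omega$, and map each chain entry by entry onto its run.
- Suppose that an entry $a$ has a partner $a'$. By construction, $\theta(a)$ is a left letter if $aa'=\omega$, and a right letter if $a'a=\omega$. Put $\theta(a')=\theta(a)^*$.
- The remaining elements fall into disjoint sets $\{a,a'\}$ with $aa'=\omega$. For each such set choose a further triple of $\Pi_\xi$, spaced in the same way from all the others. Send $a,a'$ to $x,x^*$, where $x$ is the left letter of that triple.

By Lemma 5.1, $\theta$ is well defined and injective. An element $x^*$ occurs in the image only as the image of the partner of $\theta^{-1}(x)$. The only triples of $\Pi_\xi$ lying entirely in the image are those of the runs. So a word over $B\setminus\{0\}$ has value $\omega$ exactly when its image does. By Lemma 2.1, $B\in\mathsf V(S_\xi)$. ∎

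**Proof of Theorem A.** By Proposition 5.4, $\mathbf V_X$ does not depend on $\xi$. It is locally finite because it lies in $\mathbf N$.

If $u\in F(X)$, then $S(\Pi_u)$ embeds in $S_\xi$. If $u\notin F(X)$, then $S(\Pi_u)$ fails the identity $q_u\approx0$ of $\mathbf V_X$. Hence
$$F(\mathbf V_X)=F(X).\tag{5}$$
Every finite subset of $S_\xi$ lies in a copy of some $S(\Pi_u)$ with $u\in F(X)$. So these finite semirings generate $\mathbf V_X$.

*Proper subvarieties are finitely based.* Let $\mathbf U\subsetneq\mathbf V_X$. Then $F(\mathbf U)$ is a factor-closed subset of $F(X)$ that omits some $u\in F(X)$. By minimality, all sufficiently long words of $F(X)$ contain $u$. So $F(\mathbf U)$ is finite, and Corollary 5.3 applies.

*The variety $\mathbf V_X$ is nonfinitely based.* Fix $k\ge1$. Choose $m>2k+3$ with $\xi_{m+j}=\xi_j$ for $1\le j\le2k$, and put $v=\xi_1\cdots\xi_m$. Every cyclic factor of $v$ of length at most $2k$ lies in $F(X)$. The semiring $S(\Omega_v)$ fails $c_v\approx0$, so it is not in $\mathbf V_X$.

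Any $k$ elements of $S(\Omega_v)$ lie in the subsemiring generated by the letters of at most $k$ triples. Add $\tau_i$ to these triples whenever both $\tau_{i-1}$ and $\tau_{i+1}$ are among them. We obtain a closed subscheme with at most $2k$ triples. It is a disjoint union of runs whose arrows spell words of $F(X)$. Placing these runs far apart identifies it with a closed subscheme of $\Pi_\xi$.

Thus every $k$-generated subsemiring of $S(\Omega_v)$ embeds in $S_\xi$. So $S(\Omega_v)$ satisfies all identities of $\mathbf V_X$ in at most $k$ variables. Since $k$ is arbitrary, $\mathbf V_X$ has no finite basis.

*The variety $\mathbf V_X$ is not finitely generated.* A finite member is a quotient of a finite free algebra, which embeds in a finite product of semirings $S(\Pi_u)$. It therefore satisfies $q_v\approx0$ for all sufficiently long $v$. The semiring $S_\xi$ does not.

*The map is bijective.* It is injective by (5). Let $\mathbf U\subseteq\mathbf P$ be a limit variety. By Corollary 5.3, the factor-closed language $F(\mathbf U)$ is infinite. By compactness, the bi-infinite sequences whose factors all lie in $F(\mathbf U)$ form a nonempty subshift. Let $X$ be a minimal subshift inside it. Then $F(X)\subseteq F(\mathbf U)$, so $\mathbf V_X\subseteq\mathbf U$. Since $\mathbf V_X$ is nonfinitely based, $\mathbf U=\mathbf V_X$. ∎

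## 6. Proof of Theorem B

Fix $u\in\{L,R\}^n$. The following properties of $A_u$ are read off from its scheme.

- A triple is determined by its middle letter, and also by its right letter. It is determined by its left letter unless that letter is the vertex $2$.
- The only arrows are $\tau_i^{\mu\nu}\xrightarrow{u_i}\tau_{i+1}^{\mu\nu}$ for $1\le i\le n$.
- Two letters are partners exactly when they form a pair.

The *type* of a letter of $\Sigma_u(G)$ is the letter of $\Pi_u$ of which it is a copy.

**Lemma 6.1.** *$S(\Sigma_u(G))\in\mathsf V(A_u)$ if and only if $G$ is bipartite.*

*Proof.* Suppose that $G$ is bipartite. Graph homomorphisms $G\to G_0$ separate vertices: send a given vertex to $1$, the rest of its colour class to $3$, and the other class to $2$. Each such homomorphism induces a map of letters that preserves types and relators.

A word is a relator exactly when its sequence of types is that of a relator and certain equalities hold among the vertices labelling its letters. These equalities depend only on the sequence of types. Hence every nonrelator is sent to a nonrelator by some homomorphism $G\to G_0$. Apply Lemma 2.1.

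Conversely, suppose that $S(\Sigma_u(G))\in\mathsf V(A_u)$, and take a morphism to $A_u$ by Corollary 2.2. By Lemma 4.1, it sends each pair $\{x_0^{\mu\nu},x_0^{\nu\mu}\}$ to a pair $\{x_0^{\mu'\nu'},x_0^{\nu'\mu'}\}$, say in this order. Middle letters determine triples, so by induction it sends $\tau_i^{\mu\nu}$ to $\tau_i^{\mu'\nu'}$ for all $i$. Thus it sends $\mu$ to $\mu'$, and likewise $\nu$ to $\nu'$. Its restriction to the vertices is a graph homomorphism $G\to G_0$, so $G$ is bipartite. ∎

**Corollary 6.2.** *$A_u$ is nonfinitely based.*

*Proof.* Given $k$, let $G$ be an odd cycle with more than $k$ edges. Then $S(\Sigma_u(G))\notin\mathsf V(A_u)$. Each element of $S(\Sigma_u(G))$ lies in the subsemiring belonging to a single edge. So any $k$ elements lie in a subsemiring $S(\Sigma_u(G'))$, where $G'$ is obtained by deleting one edge. As $G'$ is bipartite, this subsemiring lies in $\mathsf V(A_u)$. Hence the identities of $A_u$ in at most $k$ variables do not form a basis. ∎

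**Lemma 6.3.** *Let $B\in\mathsf V(A_u)$ be finite and rooted, and suppose that $A_u\notin\mathsf V(B)$. Then every path in $\Gamma(B)$ has at most $40n+64$ vertices.*

*Proof.* By (3), each element of $B$ has at most one partner. If $B$ has no triple, then by (2) the components of $\Gamma(B)$ have at most two vertices. So assume that $B$ has a triple. By Corollary 2.2, morphisms from $B$ to $A_u$ exist and separate elements.

*Step 1: legs and hubs.* Since a morphism exists, no element is both a left and a right entry, and at most one outer entry of each triple is a middle entry. Since morphisms separate elements, a triple of $B$ is determined by its middle entry, and also by its right entry.

Call an element a *hub* if it is the left entry of two distinct triples. A morphism separating these triples sends the hub to $2$. It sends every triple containing the hub to $\tau_{n+1}^{21}$ or $\tau_{n+1}^{23}$. Hence a hub is not a middle entry, and a triple containing a hub has no successor.

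It follows that each triple has at most one outgoing and at most one incoming arrow. As in $A_u$, no walk has more than $n$ arrows. So the triples split into disjoint maximal directed paths with at most $n+1$ triples each. Call these paths *legs*. The *foot* of a leg is the middle entry of its first triple, and its *head* is the left entry of its last triple.

A leg with $m$ triples has at most $2m+1$ entries. Each morphism maps it onto a run of $m$ triples in some $\Pi^{\mu\nu}$, and so is injective on its entries. Distinct legs can share only hubs, and a hub is the head of every leg containing it.

*Step 2: links and bridges.* Suppose that $a,b$ are entries with $ab=\omega$. Every morphism sends them to a pair. Hence $a\ne b$, neither is an outer entry, and $ba=\omega$ by Corollary 2.2. So $a$ and $b$ are the feet of two distinct legs, which we call *linked*. Each leg is linked to at most one other.

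A linked leg containing a hub has exactly $n+1$ triples. Indeed, a morphism sending the hub to $2$ sends the first triple of the leg to a copy of $\tau_1$ and the last to a copy of $\tau_{n+1}$.

A *bridge* consists of two linked legs with $n+1$ triples each. Each morphism maps these legs onto $\Pi^{\mu\nu}$ and $\Pi^{\nu\mu}$, where $\mu,\nu$ are the images of their heads. So the two heads of a bridge are distinct. Two bridges with the same two heads have the same image, entry by entry, under every morphism, and therefore coincide.

*Step 3: distinct bridges have no common head.* Suppose that two distinct bridges share a head. By Steps 1 and 2, their four legs are distinct, and this head is the only entry shared between them. So there is an injection $\theta$ from the letters of $\Sigma_u(G_0)$ into $B$ that carries the four copies of $\Pi_u$ onto the four legs and gives every relator the value $\omega$.

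If $\theta(a)\theta(b)=\omega$, then $\{a,b\}$ is a pair, by Step 2. Suppose that $\theta(a)\theta(b)\theta(c)=\omega$. A morphism sends $\theta(b)$ to a middle letter of the same type as $b$. So $b$ is the middle letter of a triple of $\Sigma_u(G_0)$. Since middle entries determine triples in $B$ and $\theta$ is injective, $abc$ is that triple.

Thus exactly the relators receive the value $\omega$. Lemma 2.1 gives $A_u\in\mathsf V(B)$, contrary to the hypothesis.

*Step 4: the bound.* A *piece* is an unlinked leg or the union of two linked legs. For each piece $Q$, the set $[Q]$ is closed under partners and has at most $4(2n+3)=8n+12$ elements.

Let $H$ consist of the hubs and their partners. By Steps 1 and 2, $[Q]\cap[Q']\subseteq H$ for distinct pieces $Q,Q'$. The partner of a hub is a product, so it is not an entry. Hence a hub or its partner lies in $[Q]$ only if that hub is an entry of $Q$.

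By (2), every edge of $\Gamma(B)$ lies in some $[Q]$, apart from components with two vertices. So a path avoiding $H$ has at most $8n+12$ vertices. Also, two successive vertices of $H$ along any path lie in a common $[Q]$.

By Step 2, a piece with two distinct hubs is a bridge with these hubs as its heads. By Step 3, the vertices of $H$ on one path therefore come from at most two hubs. The path has at most four vertices in $H$, and at most $4+5(8n+12)=40n+64$ vertices in all. ∎

**Proof of Theorem B.** A proper subvariety of $\mathsf V(A_u)$ does not contain $A_u$. It is finitely based by Lemma 6.3 and Proposition 3.2. With Corollary 6.2, this shows that $\mathsf V(A_u)$ is a limit variety.

Suppose that $\mathsf V(A_u)=\mathsf V(A_v)$. By Corollary 2.2 there are morphisms in both directions. They preserve labelled arrows, so each of $u,v$ is a factor of the other. Hence $u=v$. ∎

## 7. Proof of Theorem C

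Each $S(\Pi_u)$ embeds in $A_u$, and each $\mathbf V_X$ is generated by semirings $S(\Pi_u)$. So it suffices to prove that $A_u\in\mathsf V(M)$.

Write $1=I$, $e=E_{11}$, $f=E_{22}$ and $g=E_{12}$. Then
$$eg=gf=g,\qquad g^2=ge=fg=0,$$
and $g+c=g$ only for $c=g$. Call an evaluation of the letters of $\Sigma_u(G_0)$ in $M$ *admissible* if every relator has value $g$. By Lemma 2.1, it suffices to show that a word with value $g$ under all admissible evaluations is a relator.

**Transversals.** The *supports* are the pairs and the letter sets of the triples. They can be listed as $E_1,\dots,E_m$ so that consecutive supports share one letter and all others are disjoint. Each triple meets at most one pair, and has a *private* letter lying in no other support.

A *transversal* is a set of letters meeting every support exactly once. A subset of $E_i\cup\dots\cup E_j$ meeting each of $E_i,\dots,E_j$ exactly once extends to a transversal, by working outwards one support at a time. In particular, each letter lies in a transversal.

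For each edge $\mu\nu$ of $G_0$, let $D_{\mu\nu}$ consist of the four outer letters of $\tau_1^{\mu\nu}$ and $\tau_1^{\nu\mu}$. Every transversal meets $D_{\mu\nu}$ exactly once. Call the supports and the two sets $D_{\mu\nu}$ *cells*, and call two distinct letters *close* if they lie in a common cell.

Any set of pairwise close letters lies in a cell. This is immediate if the set contains a paired letter. Otherwise it follows because the sets $D_{\mu\nu}$ and the supports of the triples $\tau_i^{\mu\nu}$, $i\ge2$, again form a row in which only consecutive sets meet.

**Claim 1.** *Distinct letters $p,q$ that are not close lie in a common transversal.*

Interchanging the letters if necessary, choose $i<j$ with $p\in E_i$, $q\in E_j$ and $j-i$ minimal. Start with $\{p,q\}$. From each pair $E_k$ with $i<k<j$, add a letter outside $E_i\cup E_j$. This could be impossible only if $i=k-1$ and $j=k+1$, but then $p,q$ would lie in a common $D_{\mu\nu}$. Next add a private letter from each intermediate triple not yet met. The resulting set meets each of $E_i,\dots,E_j$ exactly once, so it extends to a transversal. This proves Claim 1.

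For a transversal $Z$, let $\varphi_Z$ send $Z$ to $g$ and all other letters to $1$. This evaluation is admissible.

**Claim 2.** *Let $x$ be a left letter, and let $p$ be close to $x$ but not in a triple with middle letter $x$. Then some admissible evaluation sends every word in which $p$ occurs before $x$ to $0$. The same holds for a right letter $x$, with "after" in place of "before".*

Choose a transversal $Z$ containing $p$. If $x$ is the middle letter of a triple $\sigma$, choose $Z$ to contain also the right letter $z$ of $\sigma$. This is possible by Claim 1. Indeed, $\sigma$ is a copy of some $\tau_i$ with $i\ge2$, so its outer letters lie in no $D_{\mu\nu}$. They lie only in $\sigma$ and possibly in the next support on the side away from $p$. Thus $p$ and $z$ are distinct and not close.

Since $p$ is close to $x$, we have $x\notin Z$. In every relator containing $x$, the letter from $Z$ comes after $x$. So changing the value of $x$ in $\varphi_Z$ from $1$ to $e$ preserves admissibility. Any word with $p$ before $x$ now has value $0$.

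For a right letter $x$, use the left letter of $\sigma$ and the element $f$. This proves Claim 2.

**Conclusion.** Let $w$ have value $g$ under every admissible evaluation. The evaluations $\varphi_Z$ show that $w$ has exactly one occurrence of a letter from each transversal. So $w$ has no repeated letter, and by Claim 1 its letters lie in one cell $E$. Each letter of $E$ belongs to a transversal avoiding the rest of $E$. Hence $w$ is a permutation of $E$.

- If $E$ is a pair, then $w$ is a relator.
- If $E$ is the support of a triple $xyz$, Claim 2 forces $x$ to be first and $z$ to be last. So $w=xyz$.
- If $E=D_{\mu\nu}$, then $w$ contains two left letters. By Claim 2 neither can precede the other, which is impossible.

Thus $w$ is a relator, and $A_u\in\mathsf V(M)$. ∎
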